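# Thresholded Basis Pursuit: Exact SNR Thresholds for Sign Pattern Recovery Down to the Donoho–Tanner Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study recovery of the sign pattern of a $k$-sparse, $n$-dimensional signal from $m$ noisy Gaussian measurements. Thresholded basis pursuit (TBP) solves the noiseless $\ell_1$ program on the noisy data and discards the small entries. Saligrama and Zhao proved that TBP, followed by a regression on fresh measurements, succeeds at general sparsity when $SNR=\Omega(\log^3 n)$. We show that TBP alone has a sharp threshold of order $\log n$, and we compute its constant. This holds for every sparsity level and every $m$ between the Donoho–Tanner boundary and $n$, up to arbitrarily small relative margins. For linear sparsity, least squares steps on the same data lower the requirement to $8\log n/(1-k/m)$, and we prove that no algorithm can improve this constant. The same procedure is optimal for $k=n^\vartheta$ when $(1+\vartheta^{-1/2})k\log(n/k)\le m=o(n)$. We also obtain an entrywise error bound for approximately sparse signals. The main tool is an exact finite-sample formula for the law of the LP solution.

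## 1 Introduction

Consider estimating the signs of a sparse vector $x\in\mathbb R^n$ in the *Output Noise Model*

$$y=Gx+e. \tag{1}$$

The matrix $G\in\mathbb R^{m\times n}$ has i.i.d. $\mathcal N(0,1/m)$ entries, $e\sim\mathcal N(0,\sigma^2I)$ is independent of $G$, and $SNR=\sigma^{-2}$. The signal is a fixed element of $\mathcal X_k$, the set of vectors with exactly $k$ nonzero entries, each of magnitude at least one. In the *Input Noise Model* a deterministic perturbation $w$ is also present, and $\sigma=0$ is allowed:

$$y=Gz+e,\qquad z=x+w. \tag{2}$$

Without noise, $\ell_1$ minimization has a phase transition at the Donoho–Tanner boundary [8, 9]

$$m_{DT}=\min_{b\ge0}\big\{k(1+b^2)+(n-k)\,\mathbb E(|\xi|-b)_+^2\big\},\qquad \xi\sim\mathcal N(0,1).$$

For $k=o(n)$ this is asymptotic to $2k\log(n/k)$. Saligrama and Zhao [1] proposed running the same linear program on noisy data and thresholding the result. We determine how much noise this method tolerates for $m$ above $m_{DT}$, and compare the answer with the limit for arbitrary algorithms.

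Section 2 defines the algorithms. Section 3 states the law of the LP solution and applies it to input noise, and Section 4 derives that law. Section 5 contains the main theorem, which concerns output noise. Section 6 evaluates the thresholds in examples.

### 1.1 Notation

Let $S$ be the support of $x$, let $S^c=\{1,\dots,n\}\setminus S$, and let $s=\operatorname{sgn}(x)$. An estimate *succeeds* if its sign vector is $s$. Unmarked norms are Euclidean or spectral. We write $\varphi_d$ for the standard Gaussian density on $\mathbb R^d$, with $\varphi=\varphi_1$, and $\gamma$ for the standard Gaussian measure on $\mathbb R^{n+1}$. The tail $q(b)=\Pr(|\xi|>b)$ satisfies the Mills ratio bounds

$$b\le -q'(b)/q(b)\le b+1\qquad(b\ge0). \tag{3}$$

In particular $e^{-b-b^2/2}\le q(b)\le e^{-b^2/2}$ and $\mathbb E(|\xi|-b)_+^2\le 2q(b)/b^2$.

For $1\le k<m<n$, define $\lambda>0$ by $q(\lambda)=(m-k)/(n-k)$, and put

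$$A=\sqrt{2\log n},\quad B=\sqrt{2\log k},\quad \nu=1-\frac km,\quad \kappa=\lambda\Big(\frac{2(n-k)\varphi(\lambda)}{m}-\lambda\Big).$$

Limits are taken as $n\to\infty$ along arbitrary sequences of parameters and signals, and "w.h.p." means with probability tending to one. We pass to subsequences freely when separating cases. Positive constants $c,C$ may depend on the fixed margins $\eta,\epsilon$ of Theorem 5.1.

We use two standard facts about a standard Gaussian $N\times d$ matrix $H$ with $d\le N$.

* **(F1)** If $g\sim\mathcal N(0,I_N)$ is independent of $H$, then $H^\dagger g$ is distributed as a standard Gaussian vector divided by an independent $\chi_{N-d+1}$ variable.
* **(F2)** With probability at least $1-2e^{-b^2/2}$, all singular values of $H$ are within $\sqrt d+b$ of $\sqrt N$ [21].

### 1.2 Overview of Related Work & Main Contributions

Our starting point is the following result.

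**Theorem 1.1** ([1, Theorem 5.1]). *Let $k/n$ be at most a small constant and $m=\Omega(k\log(n/k))$. Then TBP, followed by least squares on $2m$ further measurements, succeeds w.h.p. if $SNR=\Omega(\log^3n)$. For linear sparsity, $SNR=\Omega(\log n)$ suffices.*

The information-theoretic order of the $SNR$ is $\log n$ [2]. The authors of [1] ask whether the gap between their two regimes can be closed, and their simulations suggest that the regression is unnecessary. We settle both points and determine the constants.

1. **The threshold of TBP.** It is $4\max\{A-\lambda,B+\lambda\}^2/\kappa$, which is of order $\log n$ for every $k$. With the best thresholding level it is $(A+B)^2/\kappa$.
2. **The optimal threshold.** No algorithm succeeds on all of $\mathcal X_k$ below $(A+B)^2/\nu$. One LP and $O(\log n)$ least squares steps attain this value whenever $\kappa/\nu\ge(A-B)/(A+B)$. For linear sparsity, this covers every ratio $m/n<1$ above the Donoho–Tanner curve.
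3. **Input noise.** The LP solution has entrywise error $O\big(\sqrt{\log n}\,(\sigma+\|w\|/\sqrt m)\big)$.

**LASSO and multi-stage methods:** Sign recovery by the LASSO needs about $2k\log(n-k)$ measurements [3]. Ndaoud and Tsybakov [4] reached the optimal orders of both $m$ and $SNR$ in polynomial time, using square-root SLOPE and sample splitting. Gao and Zhang [5] removed the splitting by an iterative refinement. These works capture the constant $(A+B)^2$ of the Gaussian sequence model [7], but only when $m$ is of larger order than $k\log(n/k)$. Chen, Li, Tian and Zhu [6] obtain the optimal order of $\ell_\infty$ error by a three-stage method, with unspecified constants.

To our knowledge, the optimal constant for $\mathcal X_k$ was not known when $m\asymp k\log(n/k)$. For linear sparsity it turns out to differ from that of the sequence model. The methods of [4, 6] also cover sub-Gaussian matrices, which ours do not.

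**Basis pursuit on noisy data:** The $\ell_2$ error is well understood [10, 12, 13, 15]. Tardivel and Bogdan [17] characterize sign recovery for a fixed matrix as the signal amplitude tends to infinity. For proportional $k,m,n$, state evolution describes the empirical distribution of the coordinates [14, 15], and hence the fraction of selection errors [16]. Our $\lambda$ and $\kappa$ are the values that this theory predicts. Exact recovery, however, depends on the single worst coordinate, which the empirical distribution does not control.

**Techniques:** Summing over candidate bases is classical for Gaussian polytopes [8, 18], and Fleury's facet law [18] is applied to basis pursuit in [13]. Orthogonal decompositions with chi-square lengths come from conic integral geometry [9, 19]. Adding a multiple of the subgradient to the error is the idea behind debiasing [22]. We have not found the formula of Theorem 3.1 in this literature. The linearization in Section 5.3 is from [1, Lemma 4.4], and our refinement is Foucart's hard thresholding pursuit [20] with step size $1/\nu$.

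## 2 The Thresholded Basis Pursuit Algorithm

**Step 1:** Compute $\hat x=\arg\min\{\|\beta\|_1: G\beta=y\}$.

**Step 2:** Set to zero the entries of $\hat x$ of magnitude less than $1/2$.

This is the algorithm *TBP* of [1]. It uses neither $k$ nor $\sigma$. If Step 2 instead keeps the $k$ entries of largest magnitude, we call the algorithm *TBP$_k$*. The algorithm *TBP+LS* starts from the set $I$ selected by TBP$_k$ and adds the following step, which uses the same measurements.

**Step 3:** Repeat $1+\lceil\log_2n\rceil$ times. Let $\beta$ be the least squares fit supported on $I$, compute

$$u=\beta+\nu^{-1}G^T(y-G\beta),$$

and replace $I$ by the indices of the $k$ largest $|u_j|$. Return the last $u$, restricted to the last $I$.

The analysis has three parts.

**(A) Law of the solution:** The vector $\hat x$ is a soft thresholding of the signal plus a multiple of a vector $Z$ whose law is explicit.

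**(B) Input noise:** Events that are rare for a Gaussian vector are rare for $Z$, up to a polynomial factor. This gives the correct order of the entrywise error.

**(C) Output noise:** For the tail of a single coordinate we remove the polynomial factor. This gives the constants.

## 3 Input Noise Case

In Sections 3 and 4, $z\in\mathbb R^n$ is an arbitrary fixed vector, $1\le m<n$, and $h=\hat x-z$.

### 3.1 The Law of the LP Solution

Let $\sigma>0$ and $\rho=\sigma\sqrt m$. We treat the noise as a column with index $0$. The matrix $\bar G=[e/\rho,\ G]$ then has i.i.d. $\mathcal N(0,1/m)$ entries.

**Definition 3.1.** A pair $V,W\in\mathbb R^{n+1}$ is *admissible* if $V\perp W$ and

$$V=(-\rho,\ \beta-z)/\tau,\qquad W=a\,\omega,$$

where $\tau,a>0$, the vector $\beta$ has exactly $m$ nonzero entries, and $(\omega_1,\dots,\omega_n)\in\partial\|\beta\|_1$. The pair determines $\tau,a,\beta,\omega$. Let $\mathcal D$ be the set of points $(V+W,\|V\|^2)$ arising from admissible pairs.

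Almost surely $\hat x$ is unique, has a support $T$ of size $m$, and has a unique dual vector $\pi$ with $G^T\pi\in\partial\|\hat x\|_1$ (Lemma 4.1). The vector $(-\rho,h)$ lies in the null space of $\bar G$, and $\omega=\bar G^T\pi$ lies in its row space. Draw $t\sim\chi^2_{m+1}$ and $t'\sim\chi^2_{n-m+2}$ independently of each other and of the data. Rescale the two vectors by positive factors to squared lengths $t$ and $t'$. This gives a random admissible pair $(V,W)$, and we put $Z=V+W$.

For $j\ge1$ we have $z_j+\tau Z_j=\hat x_j+a\tau\omega_j$. Therefore

$$\hat x_j=\operatorname{sgn}(z_j+\tau Z_j)\,\big(|z_j+\tau Z_j|-a\tau\big)_+,\qquad |h_j|\le\tau(|Z_j|+a). \tag{4}$$

**Theorem 3.1.** *Each point of $\mathcal D$ arises from exactly one admissible pair. The random vector $(Z,t)$ has density $\varphi_{n+1}(Z)\,\mathbb I_{\mathcal D}(Z,t)$ with respect to Lebesgue measure on $\mathbb R^{n+2}$.*

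*Proof.* See Section 4. □

**Corollary 3.2.** *For every Borel set $E$ and interval $J$,*
$$\Pr(Z\in E,\ t\in J)\le|J|\,\gamma(E).$$
*In particular, if $m\to\infty$ and $\gamma(E)=O(1/m)$, then $\Pr(Z\in E)\to0$.*

*Proof.* Bound the indicator by one. For the second claim take $J=[m-m^{2/3},m+m^{2/3}]$, which contains $t$ w.h.p. □

### 3.2 Sign Pattern Recovery

We quote the $\ell_2$ bound of Wojtaszczyk [10], in the form given in [11, Section 11.4]. There are absolute constants such that, if $m\le cn$ and $k\le cm/\log(en/m)$, then for each fixed $z$, with probability at least $1-5e^{-cm}$,

$$\|h\|\le C\Big(\min_{\|x'\|_0\le k}\|z-x'\|+\|e\|\Big). \tag{5}$$

This bound is used only in part (B) of the next theorem.

**Theorem 3.3.** *Consider model (2) with $\sigma\ge0$.*

**(A)** *For every $z$, with probability at least $1-2n^{-2}-2e^{-m/11}$,*
$$\|h\|_\infty\le(8\sqrt{\log n}+1)\sqrt{\sigma^2+\|h\|^2/m}.$$

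**(B)** *There are absolute constants such that, if $Ck\log(en/k)\le m\le cn$, then with probability at least $1-2n^{-2}-8e^{-cm}$,*
$$\|\hat x-(x+w)\|_\infty\le C\sqrt{\log n}\,\big(\sigma+\|w\|/\sqrt m\big).$$
*On this event TBP succeeds, provided $\|w\|_\infty\le1/4$ and $\sigma^2+\|w\|^2/m\le c/\log n$.*

*Proof.* Suppose $\sigma>0$, and let $J=[(m+1)/2,\,2(m+1)]$. The chi-square Chernoff bounds give $\Pr(t\notin J)\le2e^{-m/11}$. By Corollary 3.2,
$$\Pr\big(\max_{j\ge1}|Z_j|>2A,\ t\in J\big)\le|J|\,n^{-3}\le2n^{-2}.$$
Exclude these two events. Some $j\in T$ has $|V_j|\le\sqrt{t/m}$, so $a=|Z_j-V_j|\le2A+\sqrt{t/m}$. By (4), $\|h\|_\infty\le\tau(4A+\sqrt{t/m})$. Since $\tau^2=(m\sigma^2+\|h\|^2)/t$ and $t\ge m/2$, part (A) follows. The case $\sigma=0$ follows by letting $\sigma\downarrow0$, using Fatou's lemma and the continuity in Lemma 4.1.

For (B), combine (A) with (5) and $\Pr(\|e\|>2\rho)\le e^{-m/2}$. □

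*Remark* 3.1. For general sparsity, [1, Theorem 3.5] assumes $\|w\|_\infty=O(1/\sqrt{\log n})$ and $\|w\|_1\le k/\log n$. These force $\|w\|^2=O(k/\log^{3/2}n)$. Part (B) allows entries of constant size and energy $cm/\log n$, and it needs no regression.

## 4 Proof of Theorem 3.1: The Law of the LP Solution

We first compute the law of the primal and dual vectors of one fixed basis. We then show that different bases contribute disjoint parts of $\mathcal D$.

**Lemma 4.1.** *For almost every $G$, the solution $\hat x$ is unique for every $y$ and is continuous in $y$. If $\sigma>0$, then almost surely $|T|=m$ and $\pi$ is unique.*

*Proof.* Almost surely every $m$ columns $G_T$ are independent, and $|G_j^TG_T^{-T}\varsigma|\ne1$ for all $j\notin T$ and $\varsigma\in\{\pm1\}^T$. Hence at most $m$ of the constraints $|G_j^T\pi|\le1$ are active at a dual optimum. All minimizers are supported on these independent columns, so there is only one. Continuity follows from uniqueness and compactness, because the optimal value is a norm of $y$.

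If $\sigma>0$, then almost surely $y$ is not in the span of any $m-1$ columns. So $|T|=m$, and $G_T^T\pi=\operatorname{sgn}(\hat x_T)$ determines $\pi$. □

### 4.1 Null Space and Row Space for a Fixed Basis

Fix $T\subset\{1,\dots,n\}$ of size $m$ and $\varsigma\in\{\pm1\}^T$. Let $T'=\{0,\dots,n\}\setminus T$. Let $f_1\in\mathbb R^T$ and $f_2\in\mathbb R^{T'}$ be the unit vectors along $\varsigma$ and $(\rho,z)_{T'}$.

Let $\mathcal P$ be the set of orthogonal pairs $(V,W)$ for which $V_{T'}$ is a negative multiple of $f_2$ and $W_T$ is a positive multiple of $f_1$. Each such pair has a unique representation

$$V=P(\sin\theta\,f_1-\cos\theta\,f_2)+X,\qquad W=Q(\cos\theta\,f_1+\sin\theta\,f_2)+Y, \tag{6}$$

with $P,Q>0$, $|\theta|<\pi/2$, $X\in\mathbb R^T\cap f_1^\perp$ and $Y\in\mathbb R^{T'}\cap f_2^\perp$.

Almost surely exactly one pair $(\tilde V,\tilde W)\in\mathcal P$ has $\tilde V$ in the null space of $\bar G$, $\tilde W$ in its row space, and squared lengths $t,t'$.

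**Lemma 4.2.** *The coordinates (6) of $(\tilde V,\tilde W)$ are independent. The angle $\theta$ is uniform, $P$ and $Q$ are $\chi_2$, and $X$ and $Y$ are standard Gaussian.*

*Proof.* Let $g_i=\sqrt m\,\bar Gf_i$. Let $H_1,H_2$ be the restrictions of $\sqrt m\,\bar G$ to the spaces containing $X$ and $Y$. These four objects are independent and standard Gaussian, and $H_1$ is $m\times(m-1)$.

Let $\mathbf n$ be the unit normal to the range of $H_1$ with $\mathbf n^Tg_1>0$. Write
$$(\mathbf n^Tg_1,\mathbf n^Tg_2)=Q_0(\cos\theta,\sin\theta),\qquad Y_0=H_2^T\mathbf n.$$
Then $\theta,Q_0,Y_0$ are independent and are respectively uniform, $\chi_2$ and standard Gaussian. They are also independent of $H_1$ and of the projections of $g_1,g_2$ onto its range. The vector $\cos\theta\,g_2-\sin\theta\,g_1$ lies in that range. Hence $\tilde V$ and $\tilde W$ are positive multiples of

$$\sin\theta\,f_1-\cos\theta\,f_2+H_1^\dagger(\cos\theta\,g_2-\sin\theta\,g_1)\quad\text{and}\quad\cos\theta\,f_1+\sin\theta\,f_2+Y_0/Q_0.$$

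By (F1), the term containing $H_1^\dagger$ is independent of $(\theta,Q_0,Y_0)$ and is distributed as a standard Gaussian vector divided by an independent $\chi_2$ variable.

Now form (6) from independent coordinates with the stated laws. By the preceding computation, its two directions have the same joint law as those of $(\tilde V,\tilde W)$. Its squared lengths $P^2+\|X\|^2$ and $Q^2+\|Y\|^2$ are independent $\chi^2_{m+1}$ and $\chi^2_{n-m+2}$ variables. They are independent of $(\theta,X/P,Y/Q)$, because the length and direction of a Gaussian vector are independent. So the two pairs have the same law. □

**Lemma 4.3.** *The map $(V,W)\mapsto(V+W,\|V\|^2)$ is injective on $\mathcal P$. The image of $(\tilde V,\tilde W)$ has density $\varphi_{n+1}(Z)$ at each point $(Z,t)$ of the range of this map.*

*Proof.* Write $V+W=\zeta+X+Y$, with $\zeta$ in the plane of $f_1,f_2$. Then
$$\|\zeta\|^2=P^2+Q^2,\qquad\arg\zeta=\theta-\arctan(P/Q),\qquad t=P^2+\|X\|^2.$$
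Thus $(Z,t)$ determines $X$ and $Y$, and then $P$, $Q$ and $\theta$. For fixed $X,Y$, polar coordinates give $d\zeta\,dt=2PQ\,d\theta\,dP\,dQ$. The density of $(\theta,P,Q)$ is $\pi^{-1}PQ\,e^{-(P^2+Q^2)/2}$. Dividing by $2PQ$ leaves $\varphi_2(\zeta)$, and $X,Y$ supply the remaining Gaussian factors. □

### 4.2 Summing over Bases

Suppose two admissible pairs $(V,W)$ and $(V',W')$ give the same point $(Z,t)$. Label them so that $\|\beta'\|_1\le\|\beta\|_1$. We have $\omega\perp V$ and $\tau'V'-\tau V=(0,\beta'-\beta)$. The subgradient inequality therefore gives
$$\tau'\langle\omega,V'\rangle\le\|\beta'\|_1-\|\beta\|_1\le0.$$
Consequently $\|V'\|^2=\langle Z,V'\rangle\le\langle V,V'\rangle$. Since $\|V\|=\|V'\|$, the pairs coincide. This proves the first assertion of Theorem 3.1.

Say that an admissible pair has *type* $(T,\varsigma)$ if $\beta$ has support $T$ and signs $\varsigma$. The images $\mathcal D_{T,\varsigma}$ of the different types then partition $\mathcal D$. Pairs of type $(T,\varsigma)$ belong to the corresponding set $\mathcal P$.

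By LP duality, $\hat x$ has support $T$ and signs $\varsigma$ exactly when $(\tilde V,\tilde W)$ is admissible of that type. In that case $(\tilde V,\tilde W)$ is the pair constructed in Section 3.1. By Lemma 4.3, this event contributes $\varphi_{n+1}(Z)\mathbb I_{\mathcal D_{T,\varsigma}}$ to the density of $(Z,t)$. Summing over types completes the proof. □

## 5 Output Noise Model

From now on $z=x$.

**Theorem 5.1.** *Fix $\eta,\epsilon\in(0,1)$. Consider model (1) with $k\ge1$ and*
$$(1+\eta)\,m_{DT}\le m\le(1-\eta)\,n. \tag{7}$$

**(A)** *Let*
$$\Gamma=\frac{4\max\{A-\lambda,\ B+\lambda\}^2}{\kappa}\ \text{ for TBP},\qquad\Gamma=\frac{(A+B)^2}{\kappa}\ \text{ for TBP}_k.$$
*If $SNR\ge(1+\epsilon)\Gamma$, the algorithm succeeds w.h.p. for every $x\in\mathcal X_k$. If $SNR\le(1-\epsilon)\Gamma$, it fails w.h.p. for every $x\in\mathcal X_k$ with entries in $\{0,\pm1\}$.*

**(B)** *TBP+LS succeeds w.h.p. for every $x\in\mathcal X_k$ if*
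$$SNR\ge(1+\epsilon)\max\Big\{\frac{(A+B)^2}{\nu},\ \frac{2\log(n/k)}{\kappa}\Big\}.$$

**(C)** *If $SNR\le(1-\epsilon)(A+B)^2/\nu$, then every estimator, even one that knows $k$ and $\sigma$, satisfies $\inf_{x\in\mathcal X_k}\Pr(\text{success})\to0$.*

The parameters are controlled by the following lemma, proved in Section 7.2.

**Lemma 5.2.** *Under (7),*
$$\eta\le\lambda\le A,\qquad c\le\kappa\le\nu,\qquad k(1+\lambda^2)\le m,\qquad k\log(en/k)\le2m.$$
*If also $m=o(n)$, then $\kappa=1-2k\log(n/k)/m+o(1)$.*

*Remark* 5.1. Since $2\log(n/k)=A^2-B^2$, parts (B) and (C) match when $\kappa/\nu\ge(A-B)/(A+B)-o(1)$. In particular:

* If $k=n^{1-o(1)}$, the optimal threshold is $8\log n/(1-k/m)$ throughout (7).
* If $k=n^\vartheta$ with $0<\vartheta<1$ and $(1+\vartheta^{-1/2})k\log(n/k)\le m=o(n)$, it is $2(1+\sqrt\vartheta)^2\log n$.
* If $k\log(n/k)\ll m\ll n$, then $\kappa\to1$, and TBP$_k$ is optimal without Step 3.

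When the second term in (B) dominates, we do not determine the optimal constant.

We now prove (A) and (B). Part (C) is proved in Section 7.1.

### 5.1 The Effective Noise Level

Let $p=\rho/\tau$, so that $V_0=-p$ and $W_0=p+Z_0$. Let $\mathcal S$ be the event $\operatorname{sgn}(\hat x_S)=s_S$. Define
$$M(b)=k+(n-k)q(b),\qquad \ell(b)=(n-k)\,\mathbb E(|\xi|-b)_+-kb.$$
Then $\ell'=-M$, $M(\lambda)=m$ and $\lambda\ell(\lambda)=\kappa m$.

**Lemma 5.3.** *Assume (7) and $\sigma\to0$. Then $a=\lambda+o_P(1/\lambda)$ and $\tau\le(1+o_P(1))\sigma/\sqrt\kappa$. On $\mathcal S$, we have $\tau=(1+o_P(1))\sigma/\sqrt\kappa$.*

*Proof.* Consider the nonincreasing functions
$$N(b)=\#\{j\in S^c:|Z_j|>b\},\qquad L(b)=\sum_{j\in S^c}(|Z_j|-b)_++\sum_{j\in S}(s_jZ_j-b).$$
For $j\in S^c$, (4) gives $V_jW_j=a(|Z_j|-a)_+$. For $j\in S$, monotonicity of the subdifferential gives $V_j(\omega_j-s_j)\ge0$. Thus $V_jW_j\ge as_jV_j\ge a(s_jZ_j-a)$, with equality on $\mathcal S$. From $|T|=m$ and $V\perp W$ we obtain

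$$N(a)=m-k+|S\setminus T|,\qquad p(p+Z_0)\ge aL(a), \tag{8}$$

again with equality on $\mathcal S$.

Fix a small $\delta\in(0,\eta^2/2)$ and let $b_\pm=\lambda\pm\delta/\lambda$, so that $b_\pm\ge\lambda/2$. By (3),
$$q(b_+)\le e^{-\delta}q(\lambda),\qquad e^{\delta/2}q(\lambda)\le q(b_-)\le Cq(\lambda).$$
Under $\gamma$, $N(b_\pm)$ has mean $(n-k)q(b_\pm)$ and variance $O(m)$. Likewise, $\lambda L(b_\pm)$ has mean $\lambda\ell(b_\pm)=(\kappa+O(\delta))m$ and variance at most
$$\lambda^2\big(k+2(n-k)q(b_\pm)/b_\pm^2\big)=O(m).$$
Chebyshev's inequality and Corollary 3.2 show that, under the true law of $Z$, these four quantities are within $o_P(m)$ of their Gaussian means. In the same way $Z_0=o_P(\sqrt m)$.

Since $m-k\ge cm$, w.h.p. $N(b_+)<m-k\le N(a)$. Hence $a<b_+$, and (8) gives

$$p(p+Z_0)\ge(a/\lambda)(\kappa-C\delta)m. \tag{9}$$

We claim that $|S\setminus T|=o_P(m)$. If $\lambda\to\infty$, this holds because $k\le m/\lambda^2$. Suppose $\lambda$ is bounded, so that $m\ge cn$. W.h.p.,
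$$\eta n/2\le t'=\|W\|^2\le(p+Z_0)^2+na^2.$$
So either $|p+Z_0|\ge c\sqrt n$ or $a\ge c$. Using (9) in the second case, we get $p\ge c\sqrt m$ in both. Therefore $\tau\le C\sigma\to0$. By (4), each $j\in S\setminus T$ has $|Z_j|\ge1/\tau-a$, which tends to infinity. Since $\|Z\|^2=t+t'=O_P(m)$, the claim follows.

Now (8) gives $N(a)<N(b_-)$ w.h.p. Thus $b_-<a<b_+$ and $aL(a)=(\kappa+O(\delta))m$. As $\delta$ is arbitrary, (8) yields $p^2/m\ge\kappa-o_P(1)$, with asymptotic equality on $\mathcal S$. Finally, $\tau=\sigma\sqrt m/p$. □

### 5.2 The Largest Errors

**Lemma 5.4.** *Assume (7), $x=s$ and $\sigma=1/\log n$. Then $\mathcal S$ holds w.h.p., and*

$$\max_{j\in S^c}|h_j|=\frac{\sigma}{\sqrt\kappa}\big(A-\lambda+o_P(A)\big),\qquad\max_{j\in S}(-s_jh_j)=\frac{\sigma}{\sqrt\kappa}\big(B+\lambda+o_P(A)\big). \tag{10}$$

*Proof.* By Corollary 3.2 and Lemma 5.3, the event
$$\mathcal G=\{\|Z\|_\infty\le2A,\ \ a\le\lambda+1/\lambda,\ \ p\ge c\sqrt m\}$$
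holds w.h.p. On it, $\tau(2A+a)=O(A/\log n)<1$, so $\mathcal S$ holds. Then $|h_j|=\tau(|Z_j|-a)_+$ on $S^c$, and $-s_jh_j=\tau(a-s_jZ_j)$ on $S$. By Lemma 5.3 it remains to prove
$$\max_{j\in S^c}|Z_j|=A+o_P(A),\qquad\max_{j\in S}(-s_jZ_j)=B+o_P(A).$$

*Upper bounds.* Fix $\delta\in(0,1)$ and consider the events

$$\max_{j\in S^c}|Z_j|>A+\delta A,\qquad\max_{j\in S}|Z_j|>B+\delta A. \tag{11}$$

Each has $\gamma$-measure at most $n^{-\delta^2}$. If $m\le\log^4n$, Corollary 3.2 excludes both. So assume $m>\log^4n$.

On $\mathcal S$ we use $(Z_1,\dots,Z_n,a,p)$ as coordinates. For a given type $(T,\varsigma)$, put $L=\sum_{j\in T}(\varsigma_jZ_j-a)=L(a)$. Then
$$Z_0=aL/p-p,\qquad t=p^2+\sum_{j\in T}(\varsigma_jZ_j-a)^2,$$
and
$$\det\frac{\partial(Z_0,t)}{\partial(a,p)}=\det\begin{pmatrix}(L-ma)/p&-aL/p^2-1\\-2L&2p\end{pmatrix}=-2a\Big(m+\frac{L^2}{p^2}\Big).$$
By Theorem 3.1 this change of variables is one-to-one, and the law restricted to $\mathcal S$ has density

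$$\varphi_n(Z_1,\dots,Z_n)\cdot F,\qquad F=2a\,(m+L^2/p^2)\,\varphi(aL/p-p), \tag{12}$$

on the set where $N(a)=m-k$ and $s_jZ_j>a-p/\rho$ for all $j\in S$.

Fix $j\ge1$. Freeze all the new coordinates except $Z_j$, at values for which some choice of $Z_j$ gives a point of $\mathcal G$ with $j\in T$. Let
$$R=[-2A,2A]\ \text{ if } j\in S,\qquad R=\{b:a<|b|\le2A\}\ \text{ if } j\in S^c.$$
As $Z_j$ ranges over $R$, the point stays in the domain of (12), and $j$ stays in $T$. The sum $L$ varies by at most $4A$. So $Z_0$ moves by $O(A^2/\sqrt m)$ from a value of magnitude at most $2A$. Also, $\log(m+L^2/p^2)$ is $1/(p\sqrt m)$-Lipschitz in $L$. Hence $F$ varies by a factor $\exp(O(A^3/\sqrt m))=1+o(1)$.

If $j\in S$, the Gaussian measure of $R$ is at least $1/2$. If $j\in S^c$, it is at least $q(\lambda+1/\lambda)-n^{-4}\ge cq(\lambda)$. Integrating over the frozen coordinates gives
$$\Pr(\mathcal G,\ |Z_j|>b)\le\begin{cases}Cq(b),&j\in S,\\[2pt] C\dfrac{q(b)}{q(\lambda)}\Pr(\mathcal S,\ j\in T),&j\in S^c,\ b\ge\lambda+1/\lambda.\end{cases}$$
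Moreover,
$$\sum_{j\in S^c}\Pr(\mathcal S,\ j\in T)\le m-k=(n-k)q(\lambda).$$
A union bound now shows that each event in (11), intersected with $\mathcal G$, has probability at most $Cn^{-\delta^2}$.

*Lower bounds.* Since $|S^c|\ge\eta n$, the event $\max_{S^c}|Z_j|\le(1-\delta)A$ has $\gamma$-measure at most $\exp(-n^{c_\delta})$ for some $c_\delta>0$. If $B\ge\delta A$, the same is true of $\max_S(-s_jZ_j)\le(1-\delta)B$. Corollary 3.2 excludes both events. If $B<\delta A$, the upper bound already gives $\max_S(-s_jZ_j)\ge-B-\delta A\ge B-3\delta A$ w.h.p. □

### 5.3 The Threshold of TBP: Proof of Theorem 5.1(A)

Consider the linearized program

$$\min\ s_S^Th_S+\|h_{S^c}\|_1\quad\text{subject to}\quad Gh=e. \tag{13}$$

Near any $h$ with $\operatorname{sgn}(x_S+h_S)=s_S$, its objective equals $\|x+h\|_1-\|x\|_1$. By convexity, such an $h$ is the unique solution of (13) if and only if $x+h$ is the unique basis pursuit solution.

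Program (13) depends on $x$ only through $s$, and it is positively homogeneous in $e$. Apply Lemma 5.4 to the signal $s$ with noise $e/(\sigma\log n)$, and rescale. It follows that, for arbitrary $\sigma$, w.h.p. (13) has a unique solution $h^*$, and $h^*$ satisfies (10). Denote the two maxima in (10) for $h^*$ by $E_0$ and $E_1$.

If $E_1<1$, then $\hat x=x+h^*$. Hence TBP succeeds if $\max\{E_0,E_1\}<1/2$, and TBP$_k$ succeeds if $E_0+E_1<1$.

Conversely, success of either algorithm implies $\mathcal S$, and hence $\hat x=x+h^*$. For $x=s$, success therefore requires $\max\{E_0,E_1\}\le1/2$ or $E_0+E_1\le1$, respectively.

Substituting (10) proves both directions. The $o_P(A)$ terms are negligible because $2\max\{A-\lambda,B+\lambda\}\ge A+B\ge A$. □

### 5.4 Eliminating the Remaining Errors: Proof of Theorem 5.1(B)

**The true support is a fixed point.** Let $\Sigma=G_S^TG_S$, and let $\Pi$ project onto the orthogonal complement of the range of $G_S$. For $I=S$, Step 3 produces the vector $u^o$ with
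$$u^o_S=x_S+G_S^\dagger e,\qquad u^o_{S^c}=\nu^{-1}G_{S^c}^T\Pi e.$$
Apply (F1) to the first block, and condition on $(G_S,e)$ in the second. This gives
$$\|u^o_S-x_S\|_\infty\le\frac\sigma{\sqrt\nu}\big(B+o_P(A)\big),\qquad\|u^o_{S^c}\|_\infty\le\frac\sigma{\sqrt\nu}\big(A+o_P(A)\big).$$
Define $g$ by $1-2g=(1+\epsilon)^{-1/2}$. W.h.p. the two bounds sum to at most $1-g$, and the first is at most $1/2$. Thus

$$\mu:=\min_{j\in S}s_ju^o_j\ge\tfrac12,\qquad\|u^o_{S^c}\|_\infty\le(1-g)\mu. \tag{14}$$

So once $I=S$, the iteration stays there and returns the correct signs.

If $SNR\ge(1+\epsilon/2)(A+B)^2/\kappa$, the initial set $I_0$ equals $S$ w.h.p. by part (A), and we are done. Otherwise the hypothesis forces $(1+\epsilon)(A-B)\le(1+\epsilon/2)(A+B)$, so $k\ge n^c$. In this case put
$$r=\lceil k/\sqrt{\log n}\rceil,\qquad\Phi(I)=\sum_{i\in S\setminus I}(u_i^o)^2.$$

**The initial set is close to $S$.** Let $b=\sqrt{2\log(n/k)}$. The hypothesis gives $\sigma A\le1$, so Lemma 5.3 applies. For a small fixed $\delta>0$, w.h.p. $\tau A\le C$ and $\tau(b+2\delta A)<1$.

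Match the indices $i\in S\setminus I_0$ bijectively with the indices $j\in I_0\setminus S$. Each such $j$ lies in $T$, since $k<m$. By (4),
$$|x_i|-\tau(|Z_i|+a)\le|\hat x_i|\le|\hat x_j|=\tau(|Z_j|-a).$$
Thus $1\le|x_i|\le\tau(|Z_i|+|Z_j|)$. In each pair, either $|Z_i|>\delta A$ or $|Z_j|>b+\delta A$.

Under $\gamma$, the number of $i\in S$ and $j\in S^c$ exceeding these levels is a sum of independent indicators with mean at most $2kn^{-\delta^2}$. By the Chernoff bound, it exceeds $k/\log n$ with probability at most $e^{-k/\log n}$ for large $n$. Corollary 3.2 gives $|S\setminus I_0|\le k/\log n$ w.h.p.

Also $\|Z\|_\infty\le2A$ w.h.p., so every missed index has $|u_i^o|\le4\tau A+1/2\le C$. Hence $\Phi(I_0)\le r\mu^2$ w.h.p.

**Each iteration halves $\Phi$.** For any $I$ of size $k$, let $\beta,u$ be as in Step 3, and put $d=G^T(y-G\beta)$. Applying $G_S^\dagger$ and $\Pi$ to the residual gives
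$$\Sigma^{-1}d_S=u^o_S-\beta_S-G_S^\dagger G_{S^c}\beta_{S^c},\qquad y-G\beta=(G_S^\dagger)^Td_S+\Pi e-\Pi G_{S^c}\beta_{S^c}.$$
Let $\Delta=I\triangle S$. Since $d$ vanishes on $I$ and $\beta$ vanishes off $I$, the vector $(d_S/\nu,\beta_{S^c})$ equals $u_\Delta$, the restriction of $u$ to $\Delta$. The two identities therefore give

$$u-u^o=Ku_\Delta,\qquad K=\begin{pmatrix}\mathrm{Id}-\nu\Sigma^{-1}&-G_S^\dagger G_{S^c}\\(G_S^\dagger G_{S^c})^T&\mathrm{Id}-\nu^{-1}G_{S^c}^T\Pi G_{S^c}\end{pmatrix}. \tag{15}$$

The matrix $K$ does not depend on $I$, which is why the measurements can be reused.

**Lemma 5.5.** *If $\nu\ge c$ and $r\log(en/r)=o(m)$, then $\max_{|J|\le4r}\|K_{JJ}\|=o_P(1)$.*

*Proof.* See Section 7.3. □

The lemma applies because $r=o(k)$ and $k\log(en/k)\le2m$. Work on the event that (14) holds and the maximum is at most $g/6$.

Suppose $\Phi(I)\le r\mu^2$. Then $|\Delta|\le2r$ and $\|u^o_\Delta\|^2\le2\Phi(I)$. Restricting (15) to $\Delta$ gives $\|u_\Delta\|\le2\|u_\Delta^o\|$. Hence
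$$\|(u-u^o)_J\|^2\le\tfrac29g^2\,\Phi(I)\qquad\text{whenever }|J|\le2r.$$

Let $I'$ be the next set. Take any collection of at most $r$ indices $i\in S\setminus I'$, and match them with distinct indices $j\in I'\setminus S$. Since $|u_j|\ge|u_i|$, (14) gives
$$|u_i-u_i^o|+|u_j-u_j^o|\ge g|u_i^o|.$$
Squaring and summing shows that $\sum_i(u_i^o)^2\le\frac49\Phi(I)$ over the collection. A collection of size $r$ would violate this bound. So $|S\setminus I'|<r$, and taking the whole set gives $\Phi(I')\le\Phi(I)/2$.

After $\lceil\log_2n\rceil$ iterations $\Phi<\mu^2$, which means $I=S$. The last iteration then returns $u^o_S$. □

## 6 Numerical Examples

The table lists the thresholds of Theorem 5.1, divided by $\log n$, in the limit $n\to\infty$. The entries are evaluations of the formulas, not simulations.

| Regime | $\kappa$ | TBP | TBP$_k$ | TBP+LS | Lower bound |
|---|---|---|---|---|---|
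| $k=n/10,\ m=n/2$ | 0.235 | 34.0 | 34.0 | 10 | 10 |
| $k=\sqrt n,\ m=4k\log(n/k)$ | 0.5 | 32 | 11.66 | 5.83 | 5.83 |
| $k=\sqrt n,\ m=n^{3/4}$ | 1 | 11.66 | 5.83 | 5.83 | 5.83 |

The experiment in [1, Figure 3] has $(n,m,k)=(200,100,20)$. There the TBP formula gives $\sigma^{-1}\approx13.3$, or $\theta\approx0.74$ in the parameterization of that figure. The transition reported in [1] is near $\theta=1$, on a scale running from $10^{-2}$ to $10^2$.

## 7 Appendix

### 7.1 The Converse: Proof of Theorem 5.1(C)

Let $l=\lceil k/\log n\rceil$, and fix a set $S_0$ of size $k-l$. Draw $x_{S_0}$ uniformly from $[1,R]^{S_0}$. Independently, set $x=1$ on a uniformly random $l$-subset $S_1$ of the remaining indices. Note that
$$\sqrt{2\log l}=B+o(A),\qquad m':=m-k+l=(1+o(1))\nu m.$$

Project onto the orthogonal complement of the range of $G_{S_0}$. In orthonormal coordinates this gives
$$\tilde y=\sum_{j\in S_1}\tilde g_j+\tilde e,$$
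with independent $\tilde g_j\sim\mathcal N(0,I_{m'}/m)$ and $\tilde e\sim\mathcal N(0,\sigma^2I_{m'})$.

The rest of $y$ is determined by $G_{S_0}^\dagger y=x_{S_0}+\zeta$, where $(\zeta,G,\tilde y,S_1)$ is independent of $x_{S_0}$. For fixed $n$, replacing $x_{S_0}+\zeta$ by $x_{S_0}$ changes the joint law of $S_1$ and the data by a total variation distance that vanishes as $R\to\infty$. It therefore suffices to show that the Bayes probability of identifying $S_1$ from $(G,\tilde y)$ tends to zero.

*Case $m/\log n\to\infty$.* The Bayes rule minimizes the residual norm over $l$-subsets. The variables $\xi_j=\sqrt m\,\tilde g_j^T\tilde e/\|\tilde e\|$ are i.i.d. standard normal. Choose $i\in S_1$ minimizing $\xi_i$ and $j\notin S_0\cup S_1$ maximizing $\xi_j$. Then $\xi_j-\xi_i=A+B+o_P(A)$. The components of the columns orthogonal to $\tilde e$ are independent of this choice. Hence
$$\|\tilde e+\tilde g_i-\tilde g_j\|^2-\|\tilde e\|^2=2\nu+o_P(1)-2\sigma\sqrt\nu\,(A+B)(1+o_P(1)).$$
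This is negative w.h.p., because $\sigma(A+B)\ge\sqrt{\nu/(1-\epsilon)}$. Exchanging $i$ for $j$ lowers the residual, so the Bayes rule fails.

*Case $m=O(\log n)$.* By Lemma 5.2, $k$ is bounded. So $l=1$, $\nu\to1$, and $SNR\le(2-2\epsilon+o(1))\log n$. Given $G$, let $\Lambda_j$ be the likelihood ratio of $S_1=\{j\}$ against the law in which $\tilde y$ is pure noise. For the true index $i$,
$$\log\Lambda_i=\frac{\|\tilde g_i\|^2}{2\sigma^2}+\frac{\tilde g_i^T\tilde e}{\sigma^2}\le(1-\epsilon+o_P(1))\log n.$$
The $n-k+1$ decision regions are disjoint. A change of measure therefore bounds the success probability by
$$\Pr(\Lambda_i>n^{1-\epsilon/2})+\frac{n^{1-\epsilon/2}}{n-k+1}\to0.\qquad\square$$

### 7.2 Proof of Lemma 5.2

We have $\lambda\ge1-q(\lambda)=(n-m)/(n-k)\ge\eta$. Also $q(\lambda)\ge1/n$, so $\lambda\le A$.

Let $D(b)$ be the function minimized in the definition of $m_{DT}$. Then $D'=-2\ell$, and Gaussian integration by parts gives $D(b)=M(b)-b\ell(b)$. So the minimizer $b_*$ satisfies $\ell(b_*)=0$ and $M(b_*)=m_{DT}$.

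Put $\delta=\log(1+\eta)/(\lambda+2)$. By (3), $M(\lambda+\delta)\ge m/(1+\eta)\ge M(b_*)$. Hence $\lambda+\delta\le b_*$, and
$$\kappa=\frac\lambda m\int_\lambda^{b_*}M(b)\,db\ge\frac{\lambda}{\lambda+2}\cdot\frac{\log(1+\eta)}{1+\eta}\ge c.$$

Next, $m(1-\kappa)=D(\lambda)\ge k(1+\lambda^2)$. This gives $\kappa\le\nu$ and $k(1+\lambda^2)\le m$. From $q(\lambda)\le m/n$ we get $\log(n/m)\le\lambda+\lambda^2/2\le m/k$. Adding $\log(em/k)\le m/k$ gives $k\log(en/k)\le2m$.

If $m=o(n)$, then $q(\lambda)\asymp m/n$. So $\lambda^2\sim2\log(n/m)\to\infty$ and $k/m\to0$. Therefore
$$1-\kappa=\frac{k(1+\lambda^2)}m+O(\lambda^{-2})=\frac{2k\log(n/m)}m+o(1)=\frac{2k\log(n/k)}m+o(1).\qquad\square$$

### 7.3 Proof of Lemma 5.5

Fix $J$, and let $J_1=J\cap S$ and $J_2=J\setminus S$. Let $U$ be the projection of $G_{J_1}$ onto the orthogonal complement of the range of $G_{S\setminus J_1}$. Block inversion gives
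$$(\Sigma^{-1})_{J_1J_1}=(U^TU)^{-1},\qquad(G_S^\dagger G_{S^c})_{J_1J_2}=(U^TU)^{-1/2}\,\Xi,$$
where $\Xi=(U^TU)^{-1/2}U^TG_{J_2}$.

In suitable orthonormal bases, each of $U$, $\Pi G_{J_2}$ and $\Xi$ has i.i.d. $\mathcal N(0,1/m)$ entries. They have $m-k+|J_1|$, $m-k$ and $|J_1|$ rows respectively, and at most $4r=o(m)$ columns.

Fix a small $\delta>0$. By (F2), except with probability $6e^{-\delta^2m/2}$, all singular values of $U$ and $\Pi G_{J_2}$ are $\sqrt\nu+O(\delta)$, and $\|\Xi\|=O(\delta)$. Then $\|K_{JJ}\|=O(\delta)$. There are $e^{o(m)}$ sets $J$, so a union bound completes the proof. □
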